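# Continuity of the compound wiretap secrecy capacity without the capacity formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boche, Schaefer and Poor proved that the strong secrecy capacity of a compound wiretap channel is continuous in the uncertainty set. Their proof combines a multi-letter coding theorem with two estimates adapted from quantum information theory. We give a short proof from the definition of capacity, by turning any good code for one uncertainty set into a good code for a nearby one. The proof uses no coding theorem, converse or typical sequences. It covers arbitrary uncertainty sets and gives a bound that is asymptotically eight times smaller, with an optimal leading term. We also give a short proof of their discontinuity theorem for arbitrarily varying channels.

## 1. Statement and previous work

Alphabets $\mathcal X,\mathcal Y,\mathcal Z$ are finite, logarithms are to base 2, and $h$ is the binary entropy. A *compound wiretap channel* is a pair of nonempty, possibly infinite sets: a set $\mathcal W$ of channels $\mathcal X\to\mathcal Y$ and a set $\mathcal V$ of channels $\mathcal X\to\mathcal Z$.

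A code of length $n$ consists of a stochastic encoder from $\{1,\dots,N\}$ to $\mathcal X^n$ and a decoder $\varphi:\mathcal Y^n\to\{1,\dots,N\}$. Encode a uniform message $M$, and let $Y\in\mathcal Y^n$ and $Z\in\mathcal Z^n$ be the outputs of the memoryless channels $W$ and $V$. The *error* on $W$ is $\Pr(\varphi(Y)\ne M)$, and the *leakage* on $V$ is $I(M;Z)$.

A rate $R\ge0$ is *achievable* if, for all large $n$, there are codes with $N\ge2^{nR}$ whose error and leakage tend to $0$, uniformly over $\mathcal W$ and $\mathcal V$. The secrecy capacity $C(\mathcal W,\mathcal V)$ is the supremum of the achievable rates. Each criterion involves only one of the two sets, so it does not matter whether they are indexed by a common state.

Let $D$ be the larger of the Hausdorff distances between $\mathcal W,\mathcal W'$ and between $\mathcal V,\mathcal V'$, in the metric
$$d(A,A')=\max_x\sum_y|A(y|x)-A'(y|x)|.$$

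**Theorem A** (Boche, Schaefer and Poor [1, Theorem 2]). *If $D<\epsilon<1$, then*
$$|C(\mathcal W,\mathcal V)-C(\mathcal W',\mathcal V')|\le 4\epsilon\log(|\mathcal Y||\mathcal Z|)+8h(\epsilon).$$

### Known proofs

The proof in [1] has two parts. The first is the capacity formula
$$C(\mathcal W,\mathcal V)=\lim_{n\to\infty}\frac1n\sup_{(U,X^n)}\Big[\inf_{W\in\mathcal W}I(U;Y)-\sup_{V\in\mathcal V}I(U;Z)\Big].\tag{1}$$
Bjelaković, Boche and Sommerfeld [2] prove it for finite sets, using typical sequences, Chernoff bounds, expurgation and a converse. They indicate an extension to arbitrary sets by approximation. Schaefer and Loyka [3] carry out that approximation, using a lemma of [1]. Liu and Li [4] give a recent one-shot approach to achievability.

The second part is a continuity bound for the mutual informations in (1). It is proved by an Alicki–Fannes inequality [5] followed by the telescoping argument of Leung and Smith [6]. Such estimates have since been sharpened [7, 8, 9].

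For classical channels, the second part can be replaced by a known coupling argument with Fano's inequality; see [10, §4.1] and [11, Appendix D]. I have not seen this written down for Theorem A, but it is the simplest proof I can assemble from existing results. It still rests on (1), where most of the work lies.

### What is new

We prove Theorem A without (1), in a stronger form. Call two channels *$t$-close* if $d(A,A')\le2t$. Put
$$f_k(t)=h(t)+t\log(k-1)\quad(k\ge2),\qquad f_1=0.$$
On $[0,\frac12]$, the function $f_k$ is continuous, nondecreasing and at most $\log k$.

**Theorem 1.** *Let $0\le a,b<\frac12$. Suppose that every $W'\in\mathcal W'$ is $a$-close to some $W\in\mathcal W$, and every $V'\in\mathcal V'$ is $b$-close to some $V\in\mathcal V$. Then*
$$C(\mathcal W',\mathcal V')\ \ge\ C(\mathcal W,\mathcal V)-f_{|\mathcal Y|}(a)-f_{|\mathcal Z|}(b).$$

*Theorem 1 implies Theorem A.* If $D<\epsilon<1$, the hypothesis holds in both directions with $a=b=\epsilon/2$. Moreover $f_k(\epsilon/2)\le4\epsilon\log k+4h(\epsilon)$. This holds term by term when $\epsilon\le\frac12$, and follows from $f_k\le\log k$ when $\epsilon>\frac12$. ∎

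The idea is that the new channel outputs lie in small Hamming balls around the old ones. The receiver can try every word in its ball. The eavesdropper's gain can be cancelled by merging slightly more than one ball's worth of old messages into each new message. The key estimate is (7), which shows that this merging preserves *strong* secrecy however slowly the old leakage tends to zero.

Sections 2 and 3 are the whole proof. They use only basic properties of entropy, maximal coupling, the inequalities of Jensen, Fano and Hoeffding, and the bound $2^{nf_k(t)}$ on the size of a $k$-ary Hamming ball of radius $nt$ for $t\le\frac12$.

The individual devices have precedents:

- Enlarging decoding sets and passing to a random subcode goes back to Ahlswede and Dueck [12].
- Randomizing within a row of a table is Wyner's idea [13].
- Boche, Cai, Chen and Geitz [14] resample the messages of a given code to obtain semantic secrecy on the same channel.
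- Inequality (6) is a standard resolvability step, as in [15], and the step after it is the Donsker–Varadhan inequality.
- Approximating a set of channels by a grid comes from [16].

## 2. Coupling two close channels

Let $A,A'$ be $t$-close channels with $k$ output letters, where $t\le\frac12$. Let $X\in\mathcal X^n$ be a random input, jointly distributed with a finite random variable $U$.

Given $(U,X)$, draw the pairs $(Y_i,Y_i')$ independently, each from a maximal coupling of $A(\cdot|X_i)$ and $A'(\cdot|X_i)$. Then $Y$ and $Y'$ are outputs of the memoryless channels $A$ and $A'$. Given $(U,X)$, the events $Y_i\ne Y_i'$ are independent and each has probability at most $t$.

Write $d_H$ for Hamming distance. The union bound and Hoeffding's inequality give
$$\Pr(Y\ne Y')\le nt,\tag{2}$$
$$\Pr\big(d_H(Y,Y')>nt+n^{2/3}\big)\le\beta_n:=e^{-2n^{1/3}}.\tag{3}$$
Fano's inequality gives
$$I(U;Y)-I(U;Y')\le I(U;Y|Y')\le H(Y|Y')\le\sum_iH(Y_i|Y_i')\le nf_k(t).\tag{4}$$
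The same holds with $Y$ and $Y'$ exchanged.

*Remark.* A reader who grants (1), as [1] does, can stop here. By (4), passing to the primed sets lowers the infimum in (1) by at most $nf_{|\mathcal Y|}(a)$ and raises the inner supremum by at most $nf_{|\mathcal Z|}(b)$. The proof below does not use (1).

## 3. Proof of Theorem 1

Put $\alpha=f_{|\mathcal Y|}(a)$ and $\gamma=f_{|\mathcal Z|}(b)$. Let $R$ be achievable for $(\mathcal W,\mathcal V)$, and let $\eta>0$ satisfy
$$R':=R-\alpha-\gamma-2\eta>0.$$
It suffices to show that every such $R'$ is achievable for $(\mathcal W',\mathcal V')$. If there is no such $R'$, the theorem is trivial.

Take codes for $(\mathcal W,\mathcal V)$ with $N\ge2^{nR}$ messages, decoder $\varphi$, error at most $e_n\to0$ and leakage at most $\delta_n\to0$. Call these the *old* codes. Since $\varphi$ takes at most $|\mathcal Y|^n$ values, $(1-e_n)N\le|\mathcal Y|^n$. Hence $\log N=O(n)$.

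Write $y\sim y'$ if $d_H(y,y')\le na+n^{2/3}$, and $z\sim z'$ if $d_H(z,z')\le nb+n^{2/3}$. The corresponding balls in $\mathcal Y^n$ and $\mathcal Z^n$ have sizes $B_Y\le2^{n\alpha+o(n)}$ and $B_Z\le2^{n\gamma+o(n)}$. Set $K=\lceil2^{nR'}\rceil$ and $L=\lceil2^{n(\gamma+\eta)}\rceil$. Then
$$\frac1K,\qquad\frac{B_Z}{L},\qquad\frac{KLB_Y}{N}\qquad\text{are exponentially small in }n.\tag{5}$$

### The new code

Fill a $K\times L$ table with independent uniform old messages $m_{jl}$. The new messages are the $K$ rows.

- To send $j$, choose a uniform column $l$ and apply the old encoder to $m_{jl}$.
- On receiving $y'$, form the list $\{\varphi(y):y\sim y'\}$. Output the first row with an entry in the list, or row 1 if there is none.

### Error

Fix $W'\in\mathcal W'$, and couple its output $Y'$ with the output $Y$ of an $a$-close $W\in\mathcal W$. An error requires that the entry sent is missing from the list, or that another row has an entry in the list. Let $F_{W'}$ and $G_{W'}$ be the probabilities of these two events given the table.

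Let $\mu(m)$ be the probability that $m$ is missing from the list when $m$ is sent. Then $F_{W'}=\frac1{KL}\sum_{j,l}\mu(m_{jl})$ is an average of independent terms in $[0,1]$. The entry $m$ is in the list whenever $\varphi(Y)=m$ and $Y\sim Y'$. So (3) gives
$$\mathbb EF_{W'}\le e_n+\beta_n.$$
The list has at most $B_Y$ elements, and the entries of the other rows are uniform and independent of it. Hence
$$\mathbb EG_{W'}\le KLB_Y/N.$$

### Leakage

Fix $V'\in\mathcal V'$ and a $b$-close $V\in\mathcal V$. Send a uniform old message $M$ with the old encoder, and couple the outputs $Z$ and $Z'$ of $V$ and $V'$.

Let $P_m$ be the law of $Z'$ given $M=m$, and let $P=\frac1N\sum_mP_m$. We only consider words $z'$ with $P(z')>0$. The ratio
$$r(m,z')=P_m(z')/P(z')$$
lies in $[0,N]$, and its average over $m$ is $1$ for each $z'$.

In the new code, row $j$ produces the output law $Q_j=\frac1L\sum_lP_{m_{jl}}$. With $\mathrm{KL}$ denoting relative entropy, put
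$$S_{V'}=\frac1K\sum_j\mathrm{KL}(Q_j\|P).$$
The new leakage on $V'$ equals $S_{V'}-\mathrm{KL}(\frac1K\sum_jQ_j\|P)$, so it is at most $S_{V'}$. Since $Q_j\le NP$, the variable $S_{V'}$ is an average of $K$ independent terms in $[0,\log N]$.

By symmetry among rows and columns, and then Jensen's inequality in $m_{12},\dots,m_{1L}$,
$$\mathbb ES_{V'}=\mathbb E\sum_{z'}P_{m_{11}}(z')\log\Big(\frac1L\sum_lr(m_{1l},z')\Big)\le\mathbb E\log\Big(1+\frac{r(M,Z')}L\Big).\tag{6}$$

We now replace $Z'$ by the old output $Z$, by summing over a ball. Define
$$g(m,z)=1+\frac1L\sum_{z'\sim z}r(m,z').$$
Then $g\ge1$, and $\frac1N\sum_mg(m,z)\le1+B_Z/L$ for every $z$. The quantity $1+r(M,Z')/L$ is at most $g(M,Z)$ when $Z\sim Z'$, and is always at most $1+N$. By (3) and (6),
$$\mathbb ES_{V'}\le\mathbb E\log g(M,Z)+\beta_n\log(1+N).$$

Let $p(m|z)=\Pr(M=m\mid Z=z)$, so that $I(M;Z)=\mathbb E\log\big(Np(M|Z)\big)$. Jensen's inequality gives
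$$\mathbb E\log g(M,Z)-I(M;Z)=\mathbb E\log\frac{g(M,Z)}{Np(M|Z)}\le\log\mathbb E\Big[\frac1N\sum_mg(m,Z)\Big]\le\log\Big(1+\frac{B_Z}L\Big).$$
Since $I(M;Z)\le\delta_n$, we conclude that
$$\mathbb ES_{V'}\le\delta_n+\log(1+B_Z/L)+\beta_n\log(1+N).\tag{7}$$
The right side does not depend on $V'$. It tends to $0$ by (5) and because $\log N=O(n)$.

### One table for all channels

Cut the space of channel matrices into cubes of side $n^{-2}/|\mathcal Y|$, and keep one member of $\mathcal W'$ from each cube that meets $\mathcal W'$. This gives a subset $\mathcal W'_n$, of size polynomial in $n$, such that every member of $\mathcal W'$ is $n^{-2}$-close to a member of $\mathcal W'_n$. Choose $\mathcal V'_n\subseteq\mathcal V'$ in the same way, and put
$$T=\sum_{W'\in\mathcal W'_n}\big(|F_{W'}-\mathbb EF_{W'}|+G_{W'}\big)+\sum_{V'\in\mathcal V'_n}|S_{V'}-\mathbb ES_{V'}|.$$

Each $F_{W'}$ and $S_{V'}$ is an average of at least $K$ independent terms of size $O(n)$, so its standard deviation is $O(n/\sqrt K)$. By (5), the polynomially many terms of $T$ have exponentially small means, uniformly in the channel. Thus $\mathbb ET\to0$.

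Fix a table with $T\le\mathbb ET$. Its error on $\mathcal W'_n$ is at most $e_n+\beta_n+T$. Its leakage on $\mathcal V'_n$ is at most $T$ plus the right side of (7). Both bounds tend to $0$.

Finally, apply (2) and (4) to this fixed code with $t=n^{-2}$. Passing to an arbitrary member of $\mathcal W'$ adds at most $1/n$ to the error. Passing to an arbitrary member of $\mathcal V'$ adds at most $nf_{|\mathcal Z|}(n^{-2})=O(n^{-1}\log n)$ to the leakage. Hence $R'$ is achievable for $(\mathcal W',\mathcal V')$. ∎

## 4. Sharpness

This section is not needed for the proof. It uses the following fact: for a single pair of channels with $V$ degraded from $W$, the secrecy capacity is the single-letter maximum of $I(X;Y)-I(X;Z)$ ([13]; [17] for strong secrecy).

On $k\ge2$ letters, let $\mathrm{id}$ be the noiseless channel and $O$ a constant channel. Let $\Sigma_t$ be the symmetric channel with error probability $t$, which is $t$-close to $\mathrm{id}$. Then
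$$C(\mathrm{id},O)-C(\Sigma_a,O)=f_k(a),\qquad C(\mathrm{id},\Sigma_b)-C(\mathrm{id},\mathrm{id})=f_k(b).$$
So each loss term in Theorem 1 is attained when the other radius is zero.

Next let the input be two bits $(x_1,x_2)$, and compare two systems.

- The receiver sees both bits, and the eavesdropper sees $x_2$ through $\Sigma_t$. The capacity is $1+h(t)$.
- The receiver sees $x_1$ through $\Sigma_t$, and both parties see $x_2$ exactly. The capacity is $1-h(t)$.

Here $D=2t$, and the capacities differ by $2h(t)$. Thus the leading term $2h(\epsilon/2)\sim\epsilon\log(1/\epsilon)$ of our bound cannot be improved in general. The leading term in Theorem A is $8\epsilon\log(1/\epsilon)$.

## 5. The discontinuity theorem

The other headline result of [1] concerns the following arbitrarily varying channel, which we have relabelled. The input $x$ and state $s$ are bits, and $\lambda\in[0,1]$.

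- If $x=s$, the receiver gets $x$.
- If $x\ne s$, the receiver gets $x$ with probability $\lambda$, and an erasure otherwise.

The eavesdropper's output is independent of the input, so every code has zero leakage. The average error must tend to zero uniformly over state sequences $s^n\in\{0,1\}^n$.

Let $C_S(\lambda)$ be the capacity with stochastic encoders. Let $C_{S,\mathrm{CR}}(\lambda)$ be the capacity when sender and receiver may also choose their code by common randomness, over which the error is averaged.

Theorem 4 of [1] states that $C_{S,\mathrm{CR}}$ is continuous with a positive minimum on $[0,1]$, that $C_S$ is continuous on $(0,1]$, and that $C_S(0)=0<\lim_{\lambda\downarrow0}C_S(\lambda)$. Its proof invokes the symmetrizability criterion of [18] and the random-code capacity formula for arbitrarily varying channels.

All these assertions follow from the exact values below. The only coding theorem we need is Shannon's: the binary erasure channel with erasure probability $q$ has capacity $1-q$. The key reduction in the proof is Ahlswede's technique [19], and the example at $\lambda=0$ is from [20].

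**Theorem 2.** *We have $C_{S,\mathrm{CR}}(\lambda)=\frac{1+\lambda}2$ on $[0,1]$, $C_S(\lambda)=\frac{1+\lambda}2$ on $(0,1]$, and $C_S(0)=0$.*

*Proof.* Put $q=(1-\lambda)/2$.

*Upper bound.* Independent uniform states produce the erasure channel with parameter $q$. A code with small error for every $s^n$ therefore has small error on that channel, for some value of the common randomness. So both capacities are at most $1-q$.

*With common randomness.* Take erasure codes of any rate below $1-q$, with error $e_n\to0$. Add a shared uniform key from $\{0,1\}^n$ to the codeword, modulo 2. The receiver subtracts it from the unerased letters. For every message and every $s^n$, the events $x_i\ne s_i$ are now independent with probability $\frac12$. The decoder thus sees exactly the erasure channel, and the error is $e_n$.

*Without common randomness, $\lambda>0$.* Draw $n^2$ independent uniform keys. For fixed $s^n$, Hoeffding's inequality shows that the error averaged over these keys exceeds $e_n+n^{-1/2}$ with probability at most $e^{-2n}$. Since $2^ne^{-2n}<1$, some list of $n^2$ keys works for all $s^n$.

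The sender picks a uniform key from this list and announces its index, repeating each of the $\lceil2\log n\rceil$ bits $\lceil\sqrt n\rceil$ times. The channel never flips a bit, so the index is lost with probability at most $\lceil2\log n\rceil(1-\lambda)^{\sqrt n}\to0$. The announcement takes $o(n)$ channel uses, and padding gives codes of every large length.

*Without common randomness, $\lambda=0$.* The output is now a symmetric function of $x$ and $s$. Take any code with at least two messages, and let the state sequence be an independent encoding of an independent uniform message $M'$. By symmetry, the decoded message $\hat M$ satisfies
$$2\Pr(\hat M=M)=\Pr(\hat M=M)+\Pr(\hat M=M')\le1+\Pr(M=M')\le\tfrac32.$$
So some state sequence causes error at least $\frac14$. ∎
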